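\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Inertia and Independence without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C50; Secondary 05C48, 05C69.}

\begin{abstract}
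Write $\alpha(G)$ for the independence number of a graph $G$, and $n_{\ge0}(G)$ for the least number of nonnegative eigenvalues that a Hermitian weighting of its edges can have. Tang, Zhang and Elphick found $n$-vertex graphs with $\alpha(G)\le2$ and $n_{\ge0}(G)=\Omega(n^{1/9})$, and Chen and Zhang raised the exponent to $1/3$. Both proofs begin by showing that the weight matrix can be brought to a normal form.

We give a self-contained one-page proof, with exponent $1/3$, that has no such step. A single matrix inequality shows that a weighting with too few nonnegative eigenvalues could be improved indefinitely. We also give an independent counting proof, with exponent $1/6$, that uses neither rescaling nor expanders.
\end{abstract}
\maketitle

\section{Introduction}
Counting the signs of eigenvalues is one of the standard ways to bound the independence number of a graph. This note concerns how badly the method can fail.

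Let $G$ be a simple graph. A Hermitian matrix $A$ indexed by its vertices is a \emph{weighted adjacency matrix} of $G$ if it vanishes on the diagonal and at all nonadjacent pairs. Let $n_{\ge0}(A)$ count the nonnegative eigenvalues of $A$, and let the \emph{inertia} $n_{\ge0}(G)$ be the least such count over all these matrices. Since $\tr A=0$, it is at least $1$. The inertia bound \cite{Cvetkovic,CF} says that
\[
\alpha(G)\le n_{\ge0}(G).
\]
Godsil asked if the weights can always be chosen to give equality. Sinkovic \cite{Sinkovic} found a counterexample for real weights. Kwan and Wigderson \cite{KW} obtained polynomially large gaps and proposed the following.

\begin{conj}[{\cite[Conjecture~4.2]{KW}}]
The inertia is unbounded on the graphs with independence number $2$.
\end{conj}

The main theorem of Tang, Zhang and Elphick \cite[Theorem~1.2]{TZE} settles this with the bound $\Omega(n^{1/9})$. Chen and Zhang \cite{CZ} later improved the bound to $\Omega(n^{1/3})$. Our purpose is to give a simpler proof, and we prove the stronger form.

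\begin{thm}\label{thm:main}
For each $n\ge1$, some $n$-vertex graph $G$ satisfies
\[
\alpha(G)\le2\qquad\text{and}\qquad n_{\ge0}(G)\ge\tfrac1{24}\,n^{1/3}.
\]
\end{thm}

The earlier proofs have two stages: the matrix is normalized, and then it is tested against an expander in the complement $\overline G$. In \cite{TZE}, following \cite{KW}, a perturbation and a matrix scaling theorem give all rows the same length, after which the top eigenvector is analyzed. The simplest proof we have found in the literature is that of Chen and Zhang. They minimize the trace of the positive part of $D(A+\varepsilon I)D$ over positive diagonal matrices $D$ of determinant one. A trace inequality and the equality case of AM--GM show that, at the minimum, the positive part has constant diagonal \cite[Lemma~2.1]{CZ}. They then bound its largest eigenvalue by comparing two Schur products \cite[Lemma~2.2]{CZ}. Both papers finish by quoting Alon's triangle-free expanders \cite{Alon}.

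We dispense with the first stage. The second stage, carried out on an \emph{unnormalized} matrix, is a one-line inequality whose right-hand side is diagonal. If the inertia is too small, then dividing by that diagonal matrix improves the matrix we started from, and this cannot go on forever. No optimal scaling has to be found or described. The argument proves the following statement, where $\norm{\cdot}$ is the operator norm.

\begin{thm}\label{thm:norm}
Let $G$ be a graph on $n$ vertices. If $F$ is a Hermitian $n\times n$ matrix with $F_{ij}=1$ whenever $i=j$ or $ij\in E(G)$, then
\[
n_{\ge0}(G)\ge\frac{n}{2\norm F}.
\]
\end{thm}

\begin{defn}
A $d$-regular graph $\Gamma$ on $n$ vertices is an \emph{$(n,d,\lambda)$-graph} if its adjacency matrix $A_\Gamma$ has norm at most $\lambda$ on the orthogonal complement of the all-one vector $\mathbf 1$.
\end{defn}

\begin{cor}[{\cite[Theorem~4.1]{CZ}}]\label{cor:expander}
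If an $(n,d,\lambda)$-graph with $\lambda>0$ is a spanning subgraph of $\overline G$, then $n_{\ge0}(G)\ge(d+\lambda)/(2\lambda)$.
\end{cor}

As $n_{\ge0}(G)^3\ge n_{\ge0}(G)$, this contains the bound $((d+\lambda)/8\lambda)^{1/3}$ of \cite[Theorem~1.4]{TZE}.

Theorem~\ref{thm:norm} also follows from the two lemmas of \cite{CZ}, so only its proof is new, and that proof borrows from its predecessors. The use of diagonal congruences goes back to \cite{KW}, and conjugating an expander by the entries of an eigenvector appears in \cite{TZE}. The shift by $\varepsilon I$ and the use of AM--GM appear in \cite{CZ}, and our inequality \eqref{eq:key} is a form of the Schur product comparison made there. Measuring the progress of a rescaling by a bounded multiplicative quantity is familiar from Linial, Samorodnitsky and Wigderson \cite{LSW}. In place of Alon's graphs we use those of Kopparty \cite{Kopparty} (see also \cite{LMM}), whose properties can be checked in a few lines.

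It is natural to wonder whether rescaling and expanders are needed at all. They are not, if one is willing to quote Warren's bound on sign patterns. The reason is the following property of graphs with small inertia.

\begin{thm}\label{thm:separation}
If $n_{\ge0}(G)\le k$, then there are vectors $\bu_i\in\C^k$, one for each vertex of $G$, with the following property. For any disjoint vertex sets $S,T$ with no edge between them, some Hermitian $k\times k$ matrix $H$ satisfies
\[
\bu_i^*H\bu_i>0\quad(i\in S),\qquad \bu_i^*H\bu_i<0\quad(i\in T).
\]
\end{thm}

Related criteria, in terms of quadrics separating the sides of a complete bipartite graph, occur in rigidity theory \cite{CG} and in positive definite matrix completion \cite{BS}. A count of sign patterns turns Theorem~\ref{thm:separation} into a second proof of \cite[Theorem~1.2]{TZE}, with exponent $1/6$.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, including Theorem~\ref{thm:norm} and Corollary~\ref{cor:expander}. Section~\ref{sec:signs}, which is independent of it, proves Theorem~\ref{thm:separation} and gives the counting proof. Section~\ref{sec:conclusion} adds a consequence for the Lov\'asz theta function and a question.

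\section{Inertia bound via one inequality}\label{sec:main}
We write $X\preceq Y$ if $Y-X$ is positive semidefinite. By Sylvester's law of inertia, if $B$ is Hermitian and $Z$ is invertible, then $B$ and $ZBZ^*$ have equally many positive eigenvalues.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $k=n_{\ge0}(G)$. Call a Hermitian matrix $B\preceq I$ \emph{admissible} if it has positive diagonal, vanishes at all pairs of distinct nonadjacent vertices, and has $k$ positive eigenvalues. If $A$ attains $n_{\ge0}(G)$, then $\varepsilon(A+\varepsilon I)$ is admissible for small $\varepsilon>0$.

Let $B=\sum_t\mu_t\bx_t\bx_t^*$ be the spectral decomposition of an admissible matrix. Its positive eigenvalues add up to at most $k$ and its trace is positive, so $\sum_t|\mu_t|\le2k$. Let $X_t$ be the diagonal matrix with the unit vector $\bx_t$ on its diagonal. Since $B_{ij}=B_{ij}F_{ij}$ for all $i,j$, and $\pm F\preceq\norm F I$, we have
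\begin{equation}\label{eq:key}
B=\sum_t\mu_t\,X_tFX_t^*\ \preceq\ \norm F\sum_t|\mu_t|\,X_tX_t^*=:D.
\end{equation}
The matrix $D$ is diagonal, with $D_{ii}\ge B_{ii}>0$ and $\tr D\le2k\norm F$. By \eqref{eq:key} and Sylvester's law, $B'=D^{-1/2}BD^{-1/2}$ is again admissible, and AM--GM gives
\[
\prod_iB'_{ii}=\frac{1}{\det D}\prod_iB_{ii}\ \ge\ \left(\frac{n}{2k\norm F}\right)^{n}\prod_iB_{ii}.
\]
If $n>2k\norm F$, repeating this step makes the product of the diagonal entries arbitrarily large. But the diagonal entries of an admissible matrix lie in $(0,1]$. Hence $n\le2k\norm F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
Let $\Gamma$ be the given subgraph and $J$ the all-one matrix. Looking separately at $\mathbf 1$ and at its orthogonal complement, we see that
\begin{equation}\label{eq:F}
F=J-\frac{n}{d+\lambda}A_\Gamma\qquad\text{satisfies}\qquad\norm F\le\frac{n\lambda}{d+\lambda}.
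\end{equation}
All entries of $F$ outside the edges of $\Gamma$ equal $1$, so Theorem~\ref{thm:norm} applies.
\end{proof}

It remains to supply a graph.

\begin{lem}[Kopparty \cite{Kopparty}]\label{lem:graph}
For every power of two $q\ge2$, there is a triangle-free $\bigl(q^3,\frac12q(q-1),\frac32q\bigr)$-graph.
\end{lem}

\begin{proof}
Fix a nontrivial additive character $\psi\colon\FF_q\to\{\pm1\}$. Join two points of $\FF_q^3$ when their difference lies in
\[
S=\{x\,(y,y^2,y^3):\ \psi(x)=-1,\ y\ne0\}.
\]
Here $x\ne0$, and each element of $S$ determines $x$ and $y$. So the degree is $\frac12q(q-1)$.

A triangle gives three elements $x_i(y_i,y_i^2,y_i^3)$ of $S$ with sum zero. Up to three distinct vectors $(y,y^2,y^3)$ with $y\ne0$ are linearly independent, by Vandermonde, so no value occurs just once among $y_1,y_2,y_3$. The $y_i$ are therefore equal, and $x_1+x_2+x_3=0$. This contradicts $\psi(x_1+x_2+x_3)=-1$.

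The characters $v\mapsto\psi(a\cdot v)$, for $a\in\FF_q^3$, form an orthogonal eigenbasis, and $a=0$ gives $\mathbf1$. With $f(y)=a_1y+a_2y^2+a_3y^3$, the eigenvalue belonging to $a$ is
\[
\sum_{y\ne0}\sum_{x\in\FF_q}\frac{1-\psi(x)}2\,\psi\bigl(xf(y)\bigr)
=\frac q2\Bigl(\#\{y\ne0:f(y)=0\}-\#\{y\ne0:f(y)=1\}\Bigr).
\]
For $a\ne0$, both counts lie between $0$ and $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a power of two $q$ with $n^{1/3}<q\le2n^{1/3}$, and let $\Gamma$ be the graph of Lemma~\ref{lem:graph}. Let $G$ be the subgraph of $\overline\Gamma$ induced on any $n$ vertices. Then $\alpha(G)\le2$, as $\Gamma$ is triangle-free. The matrix \eqref{eq:F} formed from $\Gamma$ has norm at most $3q^3/(q+2)\le12n^{2/3}$, and hence so does its principal submatrix on $V(G)$. Theorem~\ref{thm:norm} gives $n_{\ge0}(G)\ge n^{1/3}/24$.
\end{proof}

\begin{remark}
Complete graphs have inertia $1$, so $\alpha(G)$ is exactly $2$ once $n>24^3$.
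\end{remark}

\section{Inertia bound via sign patterns}\label{sec:signs}
We first prove Theorem~\ref{thm:separation} and then apply it to a family of triangle-free graphs.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $G$ have $n$ vertices, and let $A=\sum_t\mu_t\bx_t\bx_t^*$ be the spectral decomposition of a matrix attaining $n_{\ge0}(G)$. Then $P=\sum_{\mu_t\ge0}(\mu_t+1)\bx_t\bx_t^*$ is positive semidefinite of rank at most $k$, and $P-A$ is positive definite. Writing both as Gram matrices, we get
\[
A_{ij}=\bu_i^*\bu_j-\bw_i^*\bw_j,
\]
where $\bu_i\in\C^k$ and the $\bw_i$ form a basis of $\C^n$. In particular, $\norm{\bu_i}=\norm{\bw_i}>0$.

Let $L$ be the linear map with $L\bw_i=\bu_i$ for all $i$. Let $\Pi$ be the orthogonal projection onto the span of $\{\bw_i:i\in S\}$, and put $H_0=L\Pi L^*-I$. For any vertex $j$, the vector $\mathbf z_j=\Pi L^*\bu_j$ satisfies
\[
\bu_j^*H_0\bu_j=\norm{\mathbf z_j}^2-\norm{\bw_j}^2
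\qquad\text{and}\qquad
\bw_i^*\mathbf z_j=\bu_i^*\bu_j\quad(i\in S).
\]
If $j\in S$, then $\bw_j^*\mathbf z_j=\norm{\bw_j}^2$, so $\norm{\mathbf z_j}\ge\norm{\bw_j}$ by Cauchy--Schwarz. If $j\in T$, then $\bw_i^*\mathbf z_j=\bw_i^*\bw_j$ for all $i\in S$, so $\mathbf z_j=\Pi\bw_j$. Since $\bw_j$ is outside the range of $\Pi$, this gives $\norm{\mathbf z_j}<\norm{\bw_j}$. Thus $H=H_0+\delta I$ works for small $\delta>0$.
\end{proof}

\begin{thm}[{Warren \cite[Theorem~3]{Warren}}]\label{thm:warren}
Let $f_1,\dots,f_m$ be real polynomials of degree at most $d$ in $r$ variables, where $m\ge r\ge1$ and $d\ge1$. At most $(4edm/r)^r$ vectors in $\{\pm1\}^m$ have the form $(\operatorname{sgn}f_1(x),\dots,\operatorname{sgn}f_m(x))$ with $x\in\R^r$.
\end{thm}

The graphs below are obtained by splitting lines in two, as in Conlon \cite{Conlon}, and the lines are those of Wenger \cite{Wenger}. The count follows the one that Alon, Frankl and R\"odl \cite{AFR} used for sign rank.

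\begin{prop}\label{prop:count}
For each $n\ge1$, some $n$-vertex graph $G$ satisfies $\alpha(G)\le2$ and $n_{\ge0}(G)\ge n^{1/6}/6$.
\end{prop}

\begin{proof}
For $n<8$, take $K_n$. Otherwise, choose a power of two $q$ with $q^3\le n<8q^3$. By a \emph{line} we mean an affine line of $\FF_q^3$ with direction $(1,y,y^2)$ for some $y\in\FF_q$. There are $q^3$ lines, and $m=q^4$ pairs $(v,\ell)$ with $v\in\ell$.

For each assignment $\sigma$ of signs to these pairs, form a graph $\Gamma_\sigma$ by joining $v,v'\in\ell$ whenever $\sigma(v,\ell)\ne\sigma(v',\ell)$, and add $n-q^3$ isolated vertices. By Vandermonde, the three sides of a triangle in $\Gamma_\sigma$ would have the same direction. The triangle would then lie on one line, and each line induces a bipartite graph. So $G_\sigma=\overline{\Gamma_\sigma}$ has $\alpha(G_\sigma)\le2$.

Let $k=\max_\sigma n_{\ge0}(G_\sigma)$. Take a variable Hermitian $k\times k$ matrix $Y_v$ for each point and another, $H_\ell$, for each line. The $m$ expressions $\tr(H_\ell Y_v)$ with $v\in\ell$ are real quadratic polynomials in $r=2k^2q^3$ real variables. They realize every sign pattern $\sigma$: apply Theorem~\ref{thm:separation} to $G_\sigma$, with $S$ and $T$ the positive and negative points of each line, and set $Y_v=\bu_v\bu_v^*$. If $\rho=m/r$ were at least $8$, Theorem~\ref{thm:warren} would give $2^\rho\le8e\rho$, which is false in that range. Hence $q<16k^2$, and $k>\sqrt q/4>n^{1/6}/6$.
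\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Inertia and the theta function}
Tang, Zhang and Elphick \cite[Question~4.1, parts 3 and 4]{TZE} ask whether $n_{\ge0}(G)$ is bounded by a function of the Lov\'asz number $\vartheta(G)$, or even by a power of it. Theorem~\ref{thm:separation}, inserted into B\'ar\'any's proof of Kneser's conjecture \cite{Barany}, shows that it is not.

\begin{prop}
Let $r,s\ge1$, and let $G$ be the graph on the $r$-subsets of $\{1,\dots,2r+s\}$ in which intersecting sets are adjacent. Then $\vartheta(G)=2+s/r$ and $n_{\ge0}(G)>\sqrt s$.
\end{prop}

\begin{proof}
The Kneser graph $\overline G$ is vertex-transitive with $\vartheta(\overline G)=\binom{2r+s-1}{r-1}$, so $\vartheta(G)=\binom{2r+s}{r}/\vartheta(\overline G)=2+s/r$; see \cite[Theorems~8 and~13]{Lovasz}.

Let $k=n_{\ge0}(G)$, and take the vectors $\bu_v$ of Theorem~\ref{thm:separation}. By Gale's lemma (see \cite{Barany}), the sphere $\mathbb S^s$ has points $g_1,\dots,g_{2r+s}$ with at least $r$ in every open hemisphere. For $x\in\mathbb S^s$, put
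\[
c_v(x)=\prod_{i\in v}\max(0,x\cdot g_i),\qquad \Phi(x)=\sum_vc_v(x)\,\bu_v\bu_v^*.
\]
The sets $\{v:c_v(x)>0\}$ and $\{v:c_v(-x)>0\}$ are nonempty and disjoint, and no edge joins them. So $\tr(H\Phi(x))>0>\tr(H\Phi(-x))$ for some $H$. Thus $\Phi$ maps $\mathbb S^s$ continuously into a real vector space of dimension $k^2$ and identifies no antipodal pair. The Borsuk--Ulam theorem gives $k^2>s$.
\end{proof}

\subsection{The best exponent}
Alon observed that $n_{\ge0}(G)\le\chi(\overline G)$; see \cite[Section~4]{KW}. Triangle-free graphs on $n$ vertices have chromatic number $O(\sqrt n)$, so the exponent in Theorem~\ref{thm:main} cannot exceed $1/2$. Neither proof above closes this gap.

\begin{ques}
Are there $n$-vertex graphs with $\alpha(G)=2$ and $n_{\ge0}(G)=n^{1/2-o(1)}$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Explicit Ramsey graphs and orthonormal labelings}, Electron. J. Combin. \textbf{1} (1994), R12.

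\bibitem{AFR}
N.~Alon, P.~Frankl and V.~R\"odl, \emph{Geometrical realization of set systems and probabilistic communication complexity}, Proc. 26th FOCS (1985), 277--280.

\bibitem{Barany}
I.~B\'ar\'any, \emph{A short proof of Kneser's conjecture}, J. Combin. Theory Ser. A \textbf{25} (1978), 325--326.

\bibitem{BS}
G.~Blekherman and R.~Sinn, \emph{Maximum likelihood threshold and generic completion rank of graphs}, Discrete Comput. Geom. \textbf{61} (2019), 303--324.

\bibitem{CF}
A.~R. Calderbank and P.~Frankl, \emph{Improved upper bounds concerning the Erd\H{o}s--Ko--Rado theorem}, Combin. Probab. Comput. \textbf{1} (1992), 115--122.

\bibitem{CZ}
Z.~Chen and X.-D. Zhang, \emph{The order of the inertia bound for random graphs}, arXiv:2611.27000 (2026).

\bibitem{Conlon}
D.~Conlon, \emph{A sequence of triangle-free pseudorandom graphs}, Combin. Probab. Comput. \textbf{26} (2017), 195--200.

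\bibitem{CG}
R.~Connelly and S.~J. Gortler, \emph{Universal rigidity of complete bipartite graphs}, Canad. Math. Bull. \textbf{60} (2017), 721--735.

\bibitem{Cvetkovic}
D.~M. Cvetkovi\'c, \emph{Graphs and their spectra}, Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz. \textbf{354--356} (1971), 1--50.

\bibitem{Kopparty}
S.~Kopparty, \emph{Cayley graphs}, lecture notes, Rutgers University.

\bibitem{KW}
M.~Kwan and Y.~Wigderson, \emph{The inertia bound is far from tight}, Bull. Lond. Math. Soc. \textbf{56} (2024), 3196--3208.

\bibitem{LSW}
N.~Linial, A.~Samorodnitsky and A.~Wigderson, \emph{A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents}, Combinatorica \textbf{20} (2000), 545--568.

\bibitem{LMM}
X.~Liu, D.~Mubayi and D.~Munh\'a Correia, \emph{Tur\'an problems in pseudorandom graphs}, arXiv:2209.12103 (2022).

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

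\bibitem{Sinkovic}
J.~Sinkovic, \emph{A graph for which the inertia bound is not tight}, J. Algebraic Combin. \textbf{47} (2018), 39--50.

\bibitem{TZE}
Q.~Tang, S.~Zhang and C.~Elphick, \emph{Inertia, independence and expanders}, Bull. Lond. Math. Soc. \textbf{57} (2025), 4076--4095; arXiv:2505.07305.

\bibitem{Warren}
H.~E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\bibitem{Wenger}
R.~Wenger, \emph{Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s}, J. Combin. Theory Ser. B \textbf{52} (1991), 113--116.

\end{thebibliography}

\end{document}
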